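\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\NA}{\mathscr B}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lie}{\mathfrak l}
\newcommand{\bq}{\mathbf q}
\newcommand{\tq}{\widetilde q}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

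\begin{document}

\title[Nichols algebras in odd characteristic]{Finite-dimensional Nichols algebras over abelian groups in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $p>2$, we give a necessary and sufficient condition for a Yetter--Drinfeld module of Loewy length two over an abelian group to have a finite-dimensional Nichols algebra. Apart from eight exceptions, the answer is governed by a restricted Lie superalgebra and a braiding of diagonal type. We also show that blocks of size at least three have infinite-dimensional Nichols algebras. For $p>3$ we obtain the classification over all abelian groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\ku$ be an algebraically closed field of characteristic $p>2$. A basic step in the study of finite-dimensional pointed Hopf algebras \cite{AS} is to decide which Yetter--Drinfeld modules $V$ over an abelian group have a finite-dimensional Nichols algebra $\NA(V)$. Semisimple $V$ are of diagonal type, and are treated in \cite{HW,W1,W2,LYQW}. The first non-semisimple example was the Jordan plane \cite{CLW}. Andruskiewitsch, Angiono and Heckenberger \cite{AAH3} then gave a list of examples made of two-dimensional blocks and points, modelled on their work in characteristic $0$ \cite{AAH1}. Their main theorem is a sufficient condition for finite dimension.

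Later papers study the doubles and the cohomology of some of these algebras \cite{AP,AN,AB+}, give examples in characteristic $2$ \cite{ABDF,BO}, and treat pale braidings of rank $4$ in characteristic $0$ \cite{AAM}. Here we prove a necessary and sufficient condition, in any rank, for a class containing all the braidings of \cite{AAH3}. The list given there turns out to be far from complete. For instance, blocks may interact with each other, every finite-dimensional contragredient Lie superalgebra gives an example, and the ghost need not be discrete.

\subsection{The main result}
Let $V$ be a finite-dimensional Yetter--Drinfeld module over an abelian group $\Gamma$. We may assume that the support of $V$ generates $\Gamma$. Write $V=\bigoplus_{i\in I}V_i$ with $V_i$ indecomposable of degree $g_i$. Then
\[
g_k\vert_{V_i}=q_{ki}(1+N_k),\qquad q_{ki}\in\ku^\times,
\]
where the $N_k$ are commuting nilpotent operators on $V$. Put $\tq_{ik}=q_{ik}q_{ki}$. Let $P=\{j\in I:\dim V_j=1\}$ be the set of \emph{points} and let $B=I\setminus P$. The module $V$ has \emph{Loewy length two} if $B\ne\emptyset$ and $N_kN_l=0$ for all $k,l$. Two indices $i\neq k$ are \emph{linked} if $c^2\ne1$ on $V_i\ot V_k$, and $V$ is \emph{connected} if the resulting graph is. Since $\NA(V)$ is the tensor product of the Nichols algebras of the connected components, it suffices to consider connected $V$.

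The \emph{block} $\cV(\epsilon,\ell)$ has braiding $c(v\ot w)=gw\ot v$, where $g$ is a Jordan matrix of size $\ell$ and eigenvalue $\epsilon$. If $\dim V_i=2$, then $N_k\vert_{V_i}=a_{ik}N$ for a fixed $N\neq0$ with $N^2=0$. Such a $V_i$ is the block $\cV(q_{ii},2)$ if $a_{ii}\ne0$, and a \emph{pale block} otherwise.

We say that $V$ is \emph{weak} if $q_{ii}^2=1$ and $\tq_{ik}=1$ for all $i\in B$ and $k\neq i$. To a weak $V$ of Loewy length two we attach in \S\ref{sub:setting} a restricted Lie superalgebra $\g=\n_-\oplus\h\oplus\n_+$ and simple $\g$-modules $L_j$, $j\in P$. The sum $L=\bigoplus_jL_j$ carries a braiding of diagonal type. When all $V_i$, $i\in B$, have dimension $2$, $\g$ is a $p$-envelope of the contragredient Lie superalgebra with matrix $(a_{ik})_{i,k\in B}$.

\begin{theorem}\label{thm:main}
Let $V$ be connected of Loewy length two. Then $\dim\NA(V)<\infty$ if and only if one of the following holds.
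\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $V$ is weak, $\dim\g<\infty$ and $\dim\NA(L)<\infty$. In this case
\[
\dim\NA(V)=\dim u(\n_-)\,\dim u(\n_+)\,\dim\NA(L).
\]
\item $V$ is one of the eight modules in Table \ref{tab:mild}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The exceptions. Here $\dim V_1=2$, $j$ and $k$ are points, $q_{11}=\tq_{1j}=q_{jj}=-1$ and $\tq_{1k}=1$. The $a_l=a_{1l}$ are given up to a common nonzero factor.}\label{tab:mild}
\begin{tabular}{|c|c|c|c|}
\hline
$V$ & $\tq_{jk}=q_{kk}$ & $(a_1,a_j)$ or $(a_1,a_j,a_k)$ & $\dim\NA(V)$\\ \hline
$V_1\oplus V_j$ & & $(1,-1)$, \ $(0,1)$ & $64p^2$\\ \hline
$V_1\oplus V_j\oplus V_k$ & $-1$ & $(1,-1,0)$, \ $(0,1,-1)$, \ $(0,0,1)$ & $\le2^{12}p^6$\\ \hline
$V_1\oplus V_j\oplus V_k$ & $1$ & $(1,-1,-1)$, \ $(0,1,-1)$, \ $(0,0,1)$ & $\le2^{12}p^6$\\ \hline
\end{tabular}
\end{table}

The first row consists of the braidings $\mathfrak C_1$ and $\mathfrak E_\star$ of \cite{AAH3}, where their dimension is computed. The next theorem shows that the hypothesis on the Loewy length is often automatic.

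\begin{theorem}\label{thm:length}
Assume that $\dim\NA(V)<\infty$ and let $i\in B$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $q_{ii}=\pm1$ and $N_i^2V_i=0$. In particular, $\dim\NA(\cV(\epsilon,\ell))=\infty$ for $\ell\ge3$.
\item If $p>3$ and $q_{ii}=1$, then $V_i$ has Loewy length two.
\end{enumerate}
\end{theorem}

The condition on $L$ in Theorem \ref{thm:main} is decided by the classification in diagonal type. For the condition on $\g$ we prove the following. Put $B_0=\{i\in B:N_iV_i\ne0\}$.

\begin{theorem}\label{thm:lie}
Let $p>3$ and let $V$ be weak of Loewy length two. Assume that $V_i\simeq\cV(-1,2)$ whenever $i\in B$ and $q_{ii}=-1$. Then $\dim\g<\infty$ if and only if the following hold.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item $N_kV_i=0$ for $i\in B\setminus B_0$ and $k\in B_0$.
\item $B\setminus B_0$ has a total order such that, for $i,k$ in it, $N_kV_i\ne0$ implies $i<k$.
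\item There is a Cartan matrix $(c_{ik})_{i,k\in B_0}$ of finite type such that, for $i,k\in B_0$, the operator $N_i\vert_{V_i}$ has rank one, $2N_k=c_{ik}N_i$ on $V_i$, and $c_{ik}$ is even if $q_{ii}=-1$.
\end{enumerate}
\end{theorem}

Thus for $p>3$ all sums of blocks and points are settled. So are all Yetter--Drinfeld modules over abelian groups of odd order, among them the finite abelian $p$-groups.

\begin{coro}\label{cor:odd}
Let $p>3$, let $\Gamma$ have odd order and let $B\neq\emptyset$. Then $\dim\NA(V)<\infty$ if and only if:
\begin{itemize}[leftmargin=*]
\item $V$ is weak of Loewy length two and satisfies {\rm(i)--(iii)};
\item the Nichols algebra of diagonal type $\NA(\bigoplus_{j\in P}V_j)$ is finite-dimensional;
\item every point $j$ with $N_j\ne0$ has $\tq_{jk}=1$ for all $k\neq j$, and either $q_{jj}=1$, or $q_{jj}$ has order $3$ and $\dim L_j=2$.
\end{itemize}
\end{coro}

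We fall short of the classification over all abelian groups. Summands of Loewy length at least three remain open when $q_{ii}=-1$ or $p=3$; in characteristic $0$ there are examples of this kind of finite growth \cite{AAM}. Outside the range of Theorem \ref{thm:lie} we do not make the condition $\dim\g<\infty$ explicit; for contragredient $\g$ see \cite{WK,BGL}.

\subsection{Contents of the paper}
Section \ref{sec:prel} collects the tools. Section \ref{sec:blocks} deals with a single block. In Section \ref{sec:weak} we compute $\NA(V)$ for weak $V$ and prove Theorem \ref{thm:lie}. Section \ref{sec:mild} treats the other interactions and completes the proof of Theorem \ref{thm:main}. It also shows that the characteristic $0$ list of \cite{AAH1} has to be enlarged. Theorem \ref{thm:length} and Corollary \ref{cor:odd} are proved in Section \ref{sec:length}.

\section{Preliminaries}\label{sec:prel}

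\subsection{Conventions}
We write $\G_3'$ for the set of roots of unity of order $3$, and $(m)_q=1+q+\dots+q^{m-1}$. Duals of graded spaces are graded duals. Let $(\alpha_i)$ be the standard basis of $\Z^I$ and $\hgt$ the sum of the coordinates. Let $\bq$ be the bicharacter with $\bq(\alpha_i,\alpha_k)=q_{ik}$. A degree $\mu$ has \emph{label} $\bq(\mu,\mu)$. Two degrees $\mu,\nu$ have \emph{edge} $\bq(\mu,\nu)\bq(\nu,\mu)$, and are \emph{adjacent} if their edge is not $1$. In a two-dimensional $V_i$ we fix a basis $x,y$ with $Ny=x$.

\subsection{Nichols algebras}
Our general reference is \cite{HS2}. The algebra $\NA(V)$ is $\N_0^I$-graded. Its Hilbert series does not change under \emph{twisting}, that is, under a change of the $q_{ik}$ that preserves all $q_{ii}$ and $\tq_{ik}$ \cite{AS}. A filtration of $V$ by submodules induces one on $\NA(V)$, and $\gr\NA(V)$ maps onto $\NA(\gr V)$. So finite dimension passes to subquotients of $V$ and to $\gr V$.

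Let $V=U\oplus Z$ and $K^1=\ad_c\NA(U)(Z)$. Then $\NA(V)\simeq\NA(K^1)\#\NA(U)$ and $\Delta(z)\in z\ot1+\NA(U)\ot K^1$ for $z\in K^1$ \cite[\S8]{HS1}. The component $\varphi(z)\in\NA(U)\ot Z$ of $\Delta(z)$ determines $z$. If $Z$ has degree $h$, $v\in U$ has degree $g$, and $\varphi(z)=\sum w\ot z'$, then
\begin{equation}\label{eq:phi}
\varphi(\ad_cv(z))=\sum vw\ot z'-(gw)(hv)\ot gz'.
\end{equation}
In particular $\ad_cU(Z)$ is isomorphic to the image of $1-c^2$ on $U\ot Z$. The next lemma is a variant of the subquotient technique of \cite{AAH2}.

\begin{lemma}\label{lem:contract}
Let $V=U\oplus Z\oplus Y$ with $\dim\NA(V)<\infty$, and let $n\ge1$. Then the Yetter--Drinfeld module $X=(\ad_cU)^n(Z)\oplus Y$ over $\Gamma$ has $\dim\NA(X)<\infty$.
\end{lemma}

\begin{proof}
Give $U,Z,Y$ the degrees $1,-n,0$, and let $\pi$ be the projection of $\NA(V)$ onto degree $0$. For $z\in X$, the element $\Delta(z)-z\ot1-1\ot z$ has left tensor factors of positive degree. Hence $(\pi\ot\pi)\Delta$ is multiplicative on the subalgebra generated by $X$, and it makes $X$ primitive. This subalgebra therefore maps onto $\NA(X)$.
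\end{proof}

\subsection{Diagonal type}
Let $W$ be of diagonal type with $\dim\NA(W)<\infty$. Its simple roots are called \emph{vertices}. We use the following facts, which hold in any characteristic \cite{HS2,HW}.

The root system is finite. The roots on which a generic linear form is positive contain a \emph{base}: a basis of the root lattice in which they have non-negative coordinates. The diagonal braiding carried by a base again has a finite-dimensional Nichols algebra, with the same roots. Let $x\ne v$ lie in a base, let $\ell$ be the label of $x$ and $s$ their edge. Let $m_{xv}$ be the least $m\geq0$ with $(m+1)_\ell(1-\ell^ms)=0$. Then $v+mx$ is a root exactly for $0\le m\le m_{xv}$. The roots $-x$ and $v+m_{xv}x$, $v\neq x$, form a base, the \emph{reflection} at $x$. If $\ell=1\ne s$, then $m_{xv}=p-1\ge2$. Finally, a diagram of Cartan type must be of finite type \cite[Theorem 2.2]{AAH3}.

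Two roots are \emph{twins} if they have the same label $\ell$ and the same edge with every root; their own edge is then $\ell^2$. Part (a) below is standard, see \cite{H,CH}.

\begin{lemma}\label{lem:diag}
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item Let $H$ be a subspace. The positive roots in $H$ that are not sums of several positive roots in $H$ lie in a common base. This applies to positive roots with disjoint supports. It also applies to the positive roots of a fixed height whose coefficients on a fixed set $X$ of vertices add up to $1$.
\item The diagram contains no $4$-cycle, induced or not.
\item No vertex $v$ has two neighbours $x,y$ with $m_{xv},m_{yv}\ge2$.
\item Let $x,y$ be neighbours of $v$. At most one further neighbour $u$ of $v$ is adjacent to neither $x$ nor $y$. If $x,y$ are not adjacent, then $m_{uv}=1$.
\item Let $x,y$ be twin vertices and let $\beta\ge0$ involve neither of them. If $\beta+x$ and $\beta+y$ are roots, their label $\ell$ lies in $\{\pm1\}\cup\G_3'$. If $\ell=1$, they are adjacent to no root.
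\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the base defined by $\phi+\varepsilon\hgt$, where $\phi$ is generic among the forms vanishing on $H$ and $\varepsilon>0$ is small. A positive root in $H$ is a sum of elements of this base. These have $\phi\ge0$, hence $\phi=0$, so they are positive roots in $H$. For the last claim take $H=\{\hgt=n\hgt_X\}$, where $\hgt_X$ is the sum of the coefficients on $X$.

In (b)--(d) we apply this last claim. For a cycle $x,u,y,u'$, the roots $u+x$, $u+y$, $u'+x$, $u'+y$ are linearly dependent. In (c), the difference of $v+2x$ and $v+2y$ is divisible by $2$. In (d), note that the sum of two adjacent positive roots with disjoint supports is a root, by (a). Two such neighbours $u,u'$ would give the dependent roots $v+x+u$, $v+y+u$, $v+x+u'$, $v+y+u'$. If $x,y$ are not adjacent and $m_{uv}\geq2$, the roots $v+x+u$, $v+y+u$, $v+x+y$, $v+2u$ are dependent.

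(e) By (a) the two roots lie in a base. If $\ell$ has order $n\geq3$, they span a diagram of Cartan type with off-diagonal entries $2-n$, so $n=3$. If $\ell=1$, apply (c) to this base.
\end{proof}

\subsection{The shadow}
The following device is in the spirit of the degenerations in \cite{Me,HMV}.

\begin{lemma}\label{lem:shadow}
Assume that $\dim\NA(V)<\infty$. There is an $\N_0^I$-graded space $W$, unique up to isomorphism, such that $\NA(W)$ and $\NA(V)$ have the same Hilbert series when $W$ is braided by $\bq$.
\end{lemma}

\begin{proof}
The radical filtration of $V$ gives a connected $\N_0^I$-graded Hopf algebra $R=\gr\NA(V)$ braided by $\bq$. Let $R'$ be the graded algebra of $R$ for the coradical filtration. If $R'$ is generated by its primitive elements, it is a Nichols algebra and we are done. Otherwise the graded algebra of $R'$ for the powers of the augmentation ideal has more primitive elements than $R$, and we start again with it. The process stops because the dimension is finite. The dimensions of the $W_\mu$ are determined recursively by the Hilbert series.
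\end{proof}

We call $W$ the \emph{shadow} of $V$. It has $\dim V_i$ vertices of degree $\alpha_i$. Its part supported on $I'\subset I$ is the shadow of $\bigoplus_{i\in I'}V_i$. Further vertices are detected by \eqref{eq:phi}: in a minimal degree where $K^1$ is larger than its analogue for the vertices already found, the excess consists of new vertices. For example, if $i\ne l$ and $\tq_{il}=1$, then $\dim W_{\alpha_i+\alpha_l}$ is the rank of $1-c^2$ on $V_i\ot V_l$.

\section{Blocks}\label{sec:blocks}

\subsection{Size two}
The following is \cite[Proposition 3.3]{AAH3}. We include a proof so as not to depend on \cite{AAH1}.

\begin{lemma}\label{lem:block2}
If $\dim\NA(\cV(\epsilon,2))<\infty$, then $\epsilon^2=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:diag}(e) we only have to exclude $\epsilon\in\G'_3$, and then $p>3$. The defining ideal $J$ has $J^2=0$. An element of $J^n$ is primitive modulo the relations of smaller degree. So modulo these it is fixed by the square of the antipode, which acts on $V^{\ot n}$ as $g^{n-1}$.

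Filter by the number of letters $y$, and let $N$ act as a derivation. The leading term of an element of $J^3$ is killed by $N$. It is also a cubic relation of type $A_2$ at $\epsilon$, that is, a symmetric tensor. Hence $J^3\subset\ku x^3$. Now a leading term with three letters $y$ of an element of $J^4$ would be killed by $N$, but $N$ is injective on the span of such words. So the primitive element $z=y^3x-xy^3$ of $\gr\NA(V)$ is nonzero. But $x,y,z$ span a braiding of affine Cartan type $A_2^{(1)}$.
\end{proof}

\subsection{Size at least three}
A local Lie superalgebra $\lie_{-1}\oplus\lie_0\oplus\lie_1$ generates a \emph{minimal} $\Z$-graded Lie superalgebra $\lie$. It is a quotient of every graded Lie superalgebra generated by this local part. In it, no nonzero element of degree $\pm n$, $n\ge2$, is killed by $\lie_{\mp1}$. An even supersymmetric invariant form pairing $\lie_n$ with $\lie_{-n}$ extends uniquely from the local part to $\lie$. See \cite[\S1.2]{K}; the proofs are valid in odd characteristic.

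\begin{theorem}\label{thm:block3}
If $\ell\geq3$, then $\dim\NA(\cV(\epsilon,\ell))=\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:block2} we may assume $V=\cV(\epsilon,3)$ and $\epsilon=\pm1$. Write $g=\epsilon(1+t)$. Take a basis $v_0$, $v_1=tv_0$, $v_2=t^2v_0$ of $V$, with dual basis $f_0,f_1,f_2$. Let $\lie$ be the minimal Lie superalgebra with local part $V^*\oplus\langle h,t\rangle\oplus V$. Here $V$ and $V^*$ are odd if $\epsilon=-1$ and even otherwise, $h$ acts on $\lie_n$ as $n$, and
\[
[t,v]=tv,\qquad[t,f]=-f\circ t,\qquad[f,v]=f(v)\,t+f(tv)\,h.
\]
We write $tu=[t,u]$. Suppose that $\dim\NA(V)<\infty$.

\step{Step 1. $\dim\lie<\infty$.}
The local part acts on $T(V)$: $V$ acts by left multiplication, $h$ and $t$ act as derivations, and
\[
f\cdot w_1\cdots w_n=\sum_i\epsilon^{i-1}w_1\cdots w_{i-1}\big(f(w_i)t+(n-i)f(tw_i)\big)(w_{i+1}\cdots w_n).
\]
Let $\sigma$ be the automorphism of $T(V)$ extending $1+t$. The defining ideal $J$ is stable under $\sigma$. It is also stable under the left and right skew derivations, hence under the operators sending $w_1\cdots w_n$ to
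\[
\sum_i\epsilon^{i-1}f(w_i)\,w_1\cdots w_{i-1}\,\sigma(w_{i+1}\cdots w_n),\qquad
\sum_i\epsilon^{i-1}f(\sigma^{i-n}w_i)\,w_1\cdots\widehat{w_i}\cdots w_n.
\]
Give $v_m$ the weight $m$. For $f=f_m$, the difference of these two operators is the action of $f$ plus terms of higher weight. Likewise $\sigma-1$ is $t$ plus terms of higher weight. So the ideal $J'$ spanned by the lowest weight components of the elements of $J$ is a submodule. The local part acts faithfully on the finite-dimensional space $T(V)/J'$. The Lie superalgebra it generates there maps onto $\lie$.

\step{Step 2. A set of degrees.}
Grade $\lie$ by $\Z\alpha\oplus\Z\beta$, with $\deg v_0=\alpha$, $\deg v_1=\beta$, $\deg t=\beta-\alpha$, $\deg f_1=-\alpha$ and $\deg f_2=-\beta$. The height is the original degree. Let $M$ be the largest height in $\lie$, and put
\[
S=\{\gamma:\ \hgt\gamma>0,\ t\lie_\gamma\ne0\}.
\]
The invariant form with $(h,t)=1$, $(h,h)=(t,t)=0$ and $(f,v)=-f(v)$ extends to $\lie$. It is nondegenerate by minimality, and it pairs $\lie_\gamma$ with $\lie_{\beta-\alpha-\gamma}$. For $F\in\lie_{-\gamma}$ and $u\in\lie_\gamma$ we get $[F,u]=-(F,tu)h$. So a degree $\gamma$ of positive height lies in $S$ exactly when $[F,u]=h$ for some such $F,u$.

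The automorphism $v_m\mapsto f_{2-m}$, $f_m\mapsto\epsilon v_{2-m}$, $h\mapsto-h$, $t\mapsto-t$ now shows that $S$ is stable under the exchange of $\alpha$ and $\beta$. Since $[v_0,[v_0,v_0]]=0$, an element of $S$ of height at least $3$ has positive $\beta$-coordinate. By symmetry both of its coordinates are positive.

\step{Step 3. If $\gamma_1,\dots,\gamma_r\in S$ are pairwise non-proportional, then $\sum_i\hgt\gamma_i\le2M$.}
Consider the Laurent polynomial
\[
Q=\sum_\mu\epsilon^{\hgt\mu}\,(\hgt\mu)(\dim\lie_\mu)\,z^\mu\in\ku[\Z^2].
\]
It is nonzero, since $z^\alpha$ has coefficient $\epsilon$. For $\gamma\in S$, the element $h=[F,u]$ has supertrace $0$ on each space $\bigoplus_{m\in\Z}\lie_{\mu+m\gamma}$. Hence $1-z^\gamma$ divides $Q$. The polynomials $1-z^{\gamma_i}$ are pairwise coprime, so their product divides $Q$. The claim follows because all heights in $Q$ lie in $[-M,M]$.

\step{Step 4. $M\ge5$.}
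Clearly $\alpha,\beta\in S$. Put $u_1=[v_0,v_1]$ and $u_2=[v_0,u_1]$. Then $[f_2,u_1]=-\epsilon v_0$ and $[f_2,tu_2]=2\epsilon u_1$, so $2\alpha+\beta,\alpha+2\beta\in S$. If $\epsilon=1$, then $[f_2,tu_1]=-v_1$, so $\alpha+\beta\in S$. If $\epsilon=-1$, then $t[v_0,v_0]=2u_1$, so $2\alpha,2\beta\in S$. In both cases Step 3 gives $2M\ge10$.

\step{Step 5. $S$ has elements of heights $M-1$ and $M-2$.}
A nonzero graded ideal of $\lie$ that meets the positive part meets $V$. It then contains $v_2$, $t=[f_2,v_2]$, $v_1$ and $h=[f_2,v_1]$, so it equals $\lie$. Consequently no nonzero element of $\lie_{M-1}$ is killed by $V$, for it would generate an ideal in heights $<M$.

Choose $0\ne u\in\lie_M$ with $tu=0$. Then $[v,[f,u]]=-\epsilon Mf(tv)u$ for all $v,f$. Some $[f,u]$ is nonzero, so $p\nmid M$. It follows that $[f_1,u]\ne0$ and $[f_0,u]=0$. Thus $w=[f_2,u]$ satisfies
\[
tw=-[f_1,u]\ne0,\qquad t^2w=0,\qquad[v_0,w]=0.
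\]
Moreover $t([f_1,w]+[f_2,tw])=-[f_0,w]$. This is nonzero because $[v_0,[f_0,w]]=-\epsilon\,tw$. The claim follows.

\smallskip
One of the heights $M-1$, $M-2$ is odd, and by symmetry it gives two non-proportional elements of $S$. Vectors with positive coordinates and consecutive heights are not proportional. Including also $\alpha$ and $\beta$, Step 3 gives $2M\ge2(M-2)+(M-1)+2$. This contradicts Step 4.
\end{proof}

\section{Weak interaction}\label{sec:weak}

\subsection{The setting and the statement}\label{sub:setting}
Let $V$ be weak of Loewy length two. For $i\in B$ put $S_i=\sum_kN_kV_i$. This is also the socle of $V_i$, because $V_i$ is indecomposable. Let $\h$ have a basis $(d_k)_{k\in I}$. For $i\in B$ put
\[
\g_{\alpha_i}=V_i/S_i,\qquad\g_{-\alpha_i}=S_i^*,
\]
with parity $|i|$ given by $q_{ii}=(-1)^{|i|}$. Let $\g_{\pm1}=\bigoplus_{i\in B}\g_{\pm\alpha_i}$. We let $d_k$ act in degree $\mu\in\Z^I$ by the scalar $\mu_k$. We set $[\g_{-\alpha_i},\g_{\alpha_l}]=0$ for $i\ne l$, and
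\[
[f,e]=\sum_{k\in I}f(N_ke)\,d_k,\qquad f\in\g_{-\alpha_i},\ e\in\g_{\alpha_i}.
\]
Let $\g'$ be the minimal Lie superalgebra with local part $\g_{-1}\oplus\h\oplus\g_1$. For $j\in P$ let $L_j$ be the simple graded $\g'$-module with an even lowest weight vector $x_j$ of degree $\alpha_j$. Note that $\dim L_j=1$ if and only if $N_j=0$. We braid $L=\bigoplus_{j\in P}L_j$ by
\begin{equation}\label{eq:L}
c(l\ot l')=(-1)^{|l||l'|}q_{jk}\,l'\ot l,\qquad l\in L_j,\ l'\in L_k.
\end{equation}

The algebra $\g'$ acts faithfully on $\g'\oplus L$. Let $\g=\n_-\oplus\h\oplus\n_+$ be the restricted Lie superalgebra that it generates in $\operatorname{End}(\g'\oplus L)$. Then $d_k^p=d_k$, $L$ is a restricted $\g$-module, and
\begin{equation}\label{eq:R}
\text{no nonzero element of $\g$ of height $\pm n$, $n\ge2$, commutes with $\g_{\mp1}$.}
\end{equation}
Indeed, such an element kills every homogeneous vector of $\g'\oplus L$, by induction on the height of the vector. By \eqref{eq:R}, $\g$ is finite-dimensional if and only if $\g'$ is.

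\begin{theorem}\label{thm:weak}
$\NA(V)\simeq\NA(L)\ot u(\n_-)^*\ot u(\n_+)$ as $\N_0^I$-graded vector spaces.
\end{theorem}

We realize $\NA(V)$ inside an abelian extension. For the Jordan plane and the Laistrygonian algebras, related descriptions appear in \cite{AP,AN,AB+}.

\begin{proof}
After twisting, $q_{ik}=(-1)^{|i||k|}$ for $i,k\in B$, and $q_{ij}=q_{ji}=1$ for $i\in B$, $j\in P$. We work in super vector spaces, with the points even. The signs $q_{ik}$, $i,k\in B$, are then supplied by the symmetry. Koszul signs are understood throughout.

\step{Step 1. A bicrossed product.}
Put $E=u(\n_+)$ and $F=u(\n_-\oplus\h)$. The factorization $u(\g)=EF$ defines a matched pair by
\[
bu=(b_{(1)}\triangleright u_{(1)})(b_{(2)}\triangleleft u_{(2)}),\qquad b\in F,\ u\in E.
\]
Let $H=F^*\ot E$ be its bicrossed product \cite{T}, \cite[\S6.2]{Mj}. It contains $F^*$ as a Hopf subalgebra and $E$ as a subalgebra, and
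\[
u\phi=(u_{(1)}\rightharpoonup\phi)u_{(2)},\qquad(u\rightharpoonup\phi)(b)=\phi(b\triangleleft u),\qquad
\Delta(u)=\sum_r(b_r\triangleright u_{(1)})\ot b^ru_{(2)}.
\]
Here $(b_r)$ and $(b^r)$ are dual homogeneous bases of $F$ and $F^*$. The last sum is finite for degree reasons.

The Hopf superalgebra $H$ is graded. Its degree zero part $u(\h)^*$ is the group algebra of $\overline\Gamma\simeq(\Z/p)^I$, generated by the characters $K_k$ with $K_k(d_l)=-\delta_{kl}$. So $H=R\#\ku\overline\Gamma$, where $R\simeq u(\n_-)^*\ot u(\n_+)$ as a graded space.

For $e\in\g_{\alpha_i}$ put $y_e=eK_i$. For $s\in S_i$ let $\xi_s\in F^*$ be the element of degree $\alpha_i$ with $\xi_s(fz)=f(s)\varepsilon(z)$ for $f\in\g_{-\alpha_i}$ and $z\in u(\h)$. We have
\[
z\triangleright e=K_i^{-1}(z)e,\qquad f\triangleright e=0,\qquad f\triangleleft e=[f,e].
\]
Hence
\[
\Delta(y_e)=y_e\ot1+K_i\ot y_e,\quad\Delta(\xi_s)=\xi_s\ot1+K_i\ot\xi_s,\quad K_ky_eK_k^{-1}=y_e\pm\xi_{N_ke},
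\]
where the sign depends only on $|i|$. Also $K_k$ commutes with $\xi_s$. Thus $R^1\simeq\bigoplus_{i\in B}V_i$, with $K_k$ in the role of $g_k$.

\step{Step 2. $R=\NA(R^1)$.}
The algebra $E$ is generated by $\g_1$. The algebra $F^*$ is generated by $\overline\Gamma$ and by the $E$-stable subalgebra
\[
O=\big(u(\g)/(\h+\n_+)u(\g)\big)^*\simeq u(\n_-)^*.
\]
The space $O^+/(O^+)^2$ is dual to the space of primitive elements $\g/(\h+\n_+)$, on which $\n_+$ acts by the bracket. By \eqref{eq:R}, $O^+/(O^+)^2$ is therefore generated by its degree one part under the action of $\g_1$. This action is given by commutators in $H$. So $H$ is generated in degrees $0$ and $1$.

The dual $H^*$ is generated by $F$ and $E^*=(u(\g)/u(\g)(\n_-+\h))^*$, and the commutator with $f\in\g_{-1}$ is the transpose of $f\triangleright{}$. The same argument, with $\n_+$ and $\n_-$ exchanged, shows that $H^*$ is generated in degrees $0$ and $1$. So $R$ is generated by $R^1$ and has no other primitive elements.

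\step{Step 3. The points.}
Let $H$ act on $L$ by $(\phi u)\cdot l=\phi(1)ul$. Let it coact by $\delta:L\to F^*\ot L$, $\delta(l)(b)=b^{-1}l$. Since $E$ and $F$ are cocommutative, we write formulas as for groups: $b^{-1}$ is the antipode of $b$, and repeated letters denote components of the coproduct. We check the Yetter--Drinfeld condition
\[
h_{(1)}l_{(-1)}\ot h_{(2)}l_{(0)}=(h_{(1)}l)_{(-1)}h_{(2)}\ot(h_{(1)}l)_{(0)}.
\]
For $h\in F^*$ it holds because $F^*$ is commutative. For $h=u\in E$, the two sides evaluated at $b\in F$ are
\[
u\ot u(b\triangleleft u)^{-1}l\qquad\text{and}\qquad u\ot b^{-1}(b\triangleright u)l.
\]
They agree because $bu=(b\triangleright u)(b\triangleleft u)$.

Let $\Lambda$ be the free abelian group on $(\lambda_j)_{j\in P}$. Give $L_j$ the degree $\lambda_j$, and let $\lambda_k$ act on it by $q_{kj}$. Then $L$ is a Yetter--Drinfeld module over $H\ot\ku\Lambda$. Its braiding is \eqref{eq:L}, because $F^*$ acts by the counit. Write
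\[
\NA(L)\#(H\ot\ku\Lambda)=\mathcal R\#\ku[\overline\Gamma\times\Lambda],\qquad\mathcal R=\NA(L)\#R.
\]
Since $\delta(x_j)=K_j\lambda_j\ot x_j$, the degree one part of $\mathcal R$ is $V$. It generates $\mathcal R$, because $L_j=Ex_j$.

A homogeneous primitive element of $\mathcal R$ either lies in $R$, hence in $R^1$, or is coinvariant under the projection onto $R$. In the second case it is primitive in $\NA(L)$, so it lies in $L$. Its $R$-coaction is trivial, so it is killed by $\n_-$ and is a multiple of some $x_j$. Hence $\mathcal R=\NA(V)$.
\end{proof}

In particular, if $\dim\NA(V)<\infty$, the shadow of $V$ is $\n_-^*\oplus\n_+\oplus L$.

To compute $L_j$ in rank one, let $[f,e]=h$ and $[h,e]=ae$, and let $v$ satisfy $fv=0$ and $hv=\lambda v$. Then $fe^nv=c_ne^{n-1}v$, where
\begin{equation}\label{eq:string}
c_n=n\lambda+\tbinom n2a\quad(e\text{ even});\qquad c_{2n}=na,\quad c_{2n+1}=\lambda+na\quad(e\text{ odd}).
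\end{equation}
The simple module has dimension $m+1$, where $m\ge0$ is least with $c_{m+1}=0$.

\subsection{When the Lie superalgebra is finite-dimensional}
Let $\g(A)$ be the contragredient Lie superalgebra with generators $e_i,f_i$, where $[f_i,e_k]=\delta_{ik}h_i$ and $[h_i,e_k]=a_{ik}e_k$. We normalize $a_{ii}\in\{0,2\}$. The next lemma is close to the classifications in \cite{WK,BGL}. We prove it because we must allow $a_{ik}=0\ne a_{ki}$.

\begin{lemma}\label{lem:contra}
Let $p>3$ and assume that $a_{ii}=2$ for every odd index $i$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item Let all $a_{ii}=2$. Then $\dim\g(A)<\infty$ if and only if $A$ is the reduction of a Cartan matrix of finite type whose rows with odd index have even entries.
\item If $\dim\g(A)<\infty$ and $a_{11}=0\ne a_{12}$, then $a_{21}=a_{22}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Cartan matrix as in (a) defines in characteristic $0$ a product of simple Lie algebras and superalgebras $\mathfrak{osp}(1|2n)$. Root multiplicities are ranks of integer matrices, so they can only drop modulo $p$. This proves sufficiency. From now on let $\dim\g(A)<\infty$.

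Suppose that the zero pattern of $A$ is symmetric. Let $m_{ik}$ be the integer $m$ given by \eqref{eq:string} for $a=a_{ii}$ and $\lambda=a_{ik}$. Then $f_i$ and the $(\ad e_i)^{m_{ik}}e_k$, $k\ne i$, together with their opposites, are again Chevalley generators; this is the usual reflection at $i$, see \cite{BGL}. If $a_{ii}=2$ and all $a_{ik}\in\Fp$, then $m_{ik}\equiv-a_{ik}$, and $m_{ik}$ is even for odd $i$. In this case the reflection preserves the matrix and the parities.

In rank two, alternating reflections produce roots with $\beta_{n+1}=m_n\beta_n-\beta_{n-1}$. Their heights are unbounded if throughout $m_{12}\ge r$ and $m_{21}\ge r'$ with $rr'\ge4$. Finally, let $\rho=\sum_{\mu>0}(\operatorname{sdim}\g(A)_\mu)\mu$. The supertrace of $h_i$ vanishes on the sum of the positive root spaces outside $\Z\alpha_i$. Hence
\begin{equation}\label{eq:rho}
\textstyle\sum_k\rho_ka_{ik}=a_{ii}.
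\end{equation}

\step{Step 1. Let all $a_{ii}=2$, all $a_{ik}\in\Fp$, and let the zero pattern be symmetric.}
The roots are stable under the Weyl group of the generalized Cartan matrix with off-diagonal entries $-m_{ik}$. So this matrix is of finite type. In particular the $2\times2$ matrix with all entries $2$ is excluded, since there $m_{12},m_{21}\ge p-2$.

\step{Step 2. $a_{22}=2$ and $a_{21}=0\ne a_{12}$ is impossible.}
Put $e'=[e_2,e_1]$ and $f'=[f_2,f_1]$. Then $[f_2,e']=[f',e_2]=0$ and $[f',e']=\pm a_{12}h_2$. So the pairs $(e_2,f_2)$ and $(e',f')$ give a subquotient whose matrix has all entries $2$.

\step{Step 3. $a_{11}=a_{22}=2$ and $a_{12}\notin\Fp$ is impossible.}
We may assume that the rank is two. Then \eqref{eq:rho} gives $\rho\equiv(1,0)$ and $a_{21}=2$. The reflection at $1$ has $m_{12}\equiv-1$; it replaces $a_{12}$ by $2-a_{12}$ and keeps $a_{21}=2$. The reflection at $2$ preserves the matrix. So $m_{12},m_{21}\ge p-2$ throughout, a contradiction. This proves (a).

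\step{Step 4. $a_{11}=0$ and $a_{12}a_{21}\ne0$ is impossible.}
Again we work in rank two. If $2$ is odd, replace $e_2,f_2$ by $[e_2,e_2],[f_2,f_2]$; so both indices may be assumed even. By \eqref{eq:rho}, $b=a_{22}/a_{21}$ lies in $\Fp$. The reflection at $1$ has $m_{12}=p-1$ and replaces $b$ by $2-b$. If $b\notin\{0,2\}$, the reflections at $2$ preserve the matrix. If $b\in\{0,2\}$, each row of each matrix obtained is proportional to $(0,1)$ or to $(2,1)$, listing the diagonal entry first. In either case $m_{12}=p-1\ge4$ and $m_{21}\ge1$ throughout, a contradiction. Steps 2 and 4 prove (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Assume that $\dim\g<\infty$. Any choice of $e_i\in\g_{\alpha_i}$ and $f_i\in\g_{-\alpha_i}$ gives a contragredient subquotient with $a_{ik}=f_i(N_ke_i)$, up to scaling of rows. So Lemma \ref{lem:contra}(b) gives (i).

Let $i\in B_0$. If $N_i\vert_{V_i}$ had rank at least two, two pairs in $\g_{\pm\alpha_i}$ would give the $2\times2$ matrix with all entries $2$. So it has rank one. Suppose that $k\in B_0$ and that $N_k\vert_{V_i}$ is not a multiple of $N_i\vert_{V_i}$. Then $i$ is even, and some pair has $a_{ii}=0\ne a_{ik}$, against Lemma \ref{lem:contra}(b). Now (iii) follows from Lemma \ref{lem:contra}(a).

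If (ii) fails, there is a shortest cycle $1,2,\dots,r$ in $B\setminus B_0$ with $N_{i+1}V_i\ne0$, indices taken modulo $r$. Choose pairs with $a_{i,i+1}\ne0$; all other entries vanish. If $r\geq3$, replace the first two pairs by $([e_1,e_2],[f_1,f_2])$, whose bracket is $\pm a_{12}h_2$. This gives a matrix of the same shape and of size $r-1$. We arrive at $r=2$, which contradicts Lemma \ref{lem:contra}(b).

For the converse, let $\mathfrak z$ be spanned by those $d_k$ that are central. Let $\mathfrak r=\mathfrak r_-\oplus\mathfrak z\oplus\mathfrak r_+$ be the largest graded ideal with $\mathfrak r\cap\h=\mathfrak z$. Since $[\g_{-1},\mathfrak r_+]\subset\mathfrak r_+\oplus\mathfrak z$, induction on the height and \eqref{eq:R} show that $\mathfrak r_+$ is abelian with zero $p$-map. Suppose that $\dim\g/\mathfrak r<\infty$. Then $\n_+/\mathfrak r_+$ is finitely presented, so $\mathfrak r_+$ is a finitely generated module over the finite-dimensional algebra $u(\n_+/\mathfrak r_+)$. The same holds for $\mathfrak r_-$, and so $\dim\g<\infty$.

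The quotient $\g/\mathfrak r$ again satisfies \eqref{eq:R}, so we may repeat this reduction. The first step removes the $d_j$, $j\in P$. By (i) and (ii), it kills $\g_{\pm\alpha_k}$ for the largest $k\in B\setminus B_0$, so $d_k$ becomes central, and so on. By (iii) we end with a $p$-envelope of $\g((c_{ik}))$. It is finite-dimensional by Lemma \ref{lem:contra}(a) and \eqref{eq:R}.
\end{proof}

\subsection{Realizations}\label{sub:real}
Suppose that $V$ has Loewy length two and that all $q_{ik}^M=1$. Then $V$ is a Yetter--Drinfeld module over $G=(\Z/pM)^I$. Whenever $\dim\NA(V)<\infty$, the bosonization $\NA(V)\#\ku G$ is a finite-dimensional pointed Hopf algebra. In the following examples $V$ is weak, the points have labels $\pm1$, and all $\tq_{jk}=1$. So $\NA(L)$ is finite-dimensional as soon as $\g$ is.

\begin{example}
Let $V=\cV(\epsilon,2)\oplus V_j$ with $a_{1j}/a_{11}\notin\Fp$; in the language of \cite{AAH3}, the ghost is not discrete. By \eqref{eq:string}, if $\epsilon=1$ then $\dim\NA(V)$ is $p^{p+2}$ for $q_{jj}=1$ and $2^pp^2$ for $q_{jj}=-1$. If $\epsilon=-1$, it is $2^{p+2}p^{p+2}$. A pale block with $q_{11}=q_{jj}=1$ also gives $p^{p+2}$.
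\end{example}

\begin{example}
Let $\g(A)$ be any finite-dimensional contragredient Lie superalgebra, where $A$ has no zero row. Take two-dimensional $V_i$ with matrix $A$ and the corresponding parities. Add any number of points, with arbitrary $a_{ij}\in\ku$. Then $\dim\NA(V)<\infty$. For $p>3$, a root system $\Delta$ of finite type gives a sum of Jordan blocks whose Nichols algebra has dimension $p^{2|\Delta_+|}$. The Poseidon algebras of \cite{AAH3} correspond to diagonal $A$.
\end{example}

\begin{example}
Let $V_1$ be any non-simple indecomposable representation of the Kronecker quiver with $m$ arrows. Let $g_1$ act on it by $\pm1$, and let $m$ points act on it through the arrows. Then $\n_\pm$ are abelian and $\dim\NA(V)<\infty$. So the family in Theorem \ref{thm:main}(a) is wild, and cannot be replaced by a table.
\end{example}

\section{Mild interaction}\label{sec:mild}

In \S\S\ref{sub:onepoint}--\ref{sub:nec} we assume that $\dim\NA(V)<\infty$, and vertices are those of the shadow $W$. When $\dim V_1=2$ we write $a_k=a_{1k}$, and we denote the twin vertices of degree $\alpha_1$ by $x,y$. The vertex of degree $\alpha_j$ is denoted $v$.

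\subsection{One block and one point}\label{sub:onepoint}

\begin{lemma}\label{lem:point}
Let $V=V_1\oplus V_j$, where $\dim V_1=2$, $j$ is a point and $(a_1,a_j)\ne(0,0)$. Put $\epsilon=q_{11}$, $s=\tq_{1j}$ and $q=q_{jj}$. Then $\epsilon^2=1$, and either $s=1$, or $\epsilon=s=q=-1$ and $a_1(a_1+a_j)=0$.
\end{lemma}

\begin{proof}
Twist so that $q_{1j}=1$. By \eqref{eq:phi}, $\ad_c\NA(V_1)(V_j)$ is identified with the subspace of $\NA(V_1)$ generated from $1$ by the operators
\[
\Phi_z(w)=zw-s\,(g_1w)(z+a_jNz),\qquad z\in V_1.
\]
If $s\ne1$, then $\ad_cV_1(V_j)\simeq V_1\ot V_j$, and its degree acts on it as $\epsilon sq(1+(a_1+a_j)N)$. By Lemmas \ref{lem:contract} and \ref{lem:block2},
\begin{equation}\label{eq:ell}
s\ne1\text{ and }a_1+a_j\ne0\quad\Longrightarrow\quad sq\epsilon=\pm1.
\end{equation}
By Lemma \ref{lem:diag}(e), $\epsilon\in\{\pm1\}\cup\G_3'$. If $\epsilon=1$, then $s=1$ by Lemma \ref{lem:diag}(c). Four cases remain.

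\step{Case 1. $\epsilon\in\G'_3$ and $s\ne1$.}
Here $a_1=0$ by Lemma \ref{lem:block2}, and we take $a_j=1$. Lemma \ref{lem:diag}(c) gives $s=\epsilon^{-1}$, so $q=\pm1$ by \eqref{eq:ell}. We have $\NA^2(V_1)=V_1\ot V_1$, and the $\Phi_z(w)$ with $z,w\in V_1$ span
\[
\langle xy-yx,\ yx-xy-x^2,\ yx\rangle.
\]
This space has dimension $3$, whereas for $N=0$ it would have dimension $1$. So there are two vertices of degree $2\alpha_1+\alpha_j$. They are adjacent to $v$, with edge $\epsilon$, and not adjacent to $x,y$. This contradicts Lemma \ref{lem:diag}(d).

\step{Case 2. $\epsilon\in\G'_3$ and $s=1$.}
Again $a_1=0\neq a_j$. There is a vertex $z$ of degree $\alpha_1+\alpha_j$. It has label $\epsilon q$, edge $\epsilon^2$ with $x$ and $y$, and edge $q^2$ with $v$. The twins $z+x$, $z+y$ also have label $\epsilon q$, so $\epsilon q\in\{\pm1\}\cup\G'_3$. If $\epsilon q\in\G_3'$, then $x,y,z$ form a triangle of Cartan type, which is impossible. If $\epsilon q=\pm1$, then $z+v$ is a root. The twins $z+v+x$, $z+v+y$ then have label $1$ and are adjacent to $x$, against Lemma \ref{lem:diag}(e).

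\step{Case 3. $\epsilon=-1$, $s\ne1$ and $a_1\ne0$.}
Here $\NA^2(V_1)=V_1^{\ot2}/\ku x^2$. So there are two vertices of degree $2\alpha_1$. They have label $1$ and edge $s^2$ with $v$, whence $s=-1$ by Lemma \ref{lem:diag}(c). The twins $v+x$, $v+y$ have label $q$ and are adjacent to $x$, so $q=-1$ or $q\in\G'_3$. In the latter case the twins $2v+x$, $2v+y$ would have label $-q$, of order $6$. So $q=-1$.

The $\Phi_z(w)$ with $z,w\in V_1$ span $\langle xy-yx,\ a_1xy+a_jyx\rangle$. The vertices found so far account for one dimension. If $a_1+a_j\ne0$, there is thus a vertex of degree $2\alpha_1+\alpha_j$. It is adjacent to $x$ and $y$, and we get a $4$-cycle.

\step{Case 4. $\epsilon=-1$, $s\ne1$ and $a_1=0$.}
The twins $v+x$, $v+y$ are adjacent to $x$, so their label $-sq$ is not $1$. Hence $sq=1$ by \eqref{eq:ell}. By \eqref{eq:phi} with $U=V_j$, the space $(\ad_cV_j)^2(V_1)$ is isomorphic to the image of $(2)_q(1-\lambda)(1-q\lambda)$ on $V_1$, where $\lambda=s(1+a_jN)$. If $q\ne-1$, this image is nonzero, whereas it would vanish for $N=0$. So there is a vertex of degree $\alpha_1+2\alpha_j$. It has edge $s^2\ne1$ with $x$ and $y$, and again we get a $4$-cycle. Thus $q=s=-1$.
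\end{proof}

For any $V$ and $i\in B$, the module $V_i$ has a two-dimensional subquotient on which some $N_k$ is nonzero. Lemmas \ref{lem:block2}, \ref{lem:point} and \ref{lem:diag}(c) therefore give
\begin{equation}\label{eq:pm}
q_{ii}=\pm1,\qquad\text{and}\qquad q_{ii}=1\ \Longrightarrow\ \tq_{ik}=1\text{ for all }k.
\end{equation}

\subsection{Exhaustion}\label{sub:nec}

\begin{prop}\label{prop:nec}
If $V$ is connected of Loewy length two and is not weak, then $V$ is in Table \ref{tab:mild}.
\end{prop}

\begin{proof}
By \eqref{eq:pm} there are indices $1\in B$ and $j$ with $q_{11}=-1$ and $s=\tq_{1j}\ne1$. Since there are no $4$-cycles, $j$ is a point, and $v$ is the only vertex adjacent to the vertices of degree $\alpha_1$. Until Step 5 we assume that $\dim V_1=2$. Connectedness is used only in Step 4.

\step{Step 1. $s=q_{jj}=-1$ and $a_1(a_1+a_j)=0$.}
By Lemma \ref{lem:point} we may assume $a_1=a_j=0$. Choose $k$ with $a_k\ne0$ and a one-dimensional submodule $V_k'\subset V_k$. Apply Lemma \ref{lem:contract} with $n=1$ to
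\begin{equation}\label{eq:two}
(U,Z,Y)=(V_1,V_j,V'_k)\qquad\text{and}\qquad(U,Z,Y)=(V_1,V_j\oplus V'_k,0).
\end{equation}
In both cases we get the module $V_1\ot V_j$, of label $-sq_{jj}$, and a point acting on it with parameter $a_k$. The edges are $\tq_{jk}$ and $s\tq_{jk}$ respectively. By Lemma \ref{lem:point} both edges are $\pm1$, so $s=-1$. One of them is then $-1$, so $-sq_{jj}=-1$.

\step{Step 2. Besides $x$ and $y$, the vertex $v$ has at most one neighbour $u$. Its label and its edge with $v$ are $-1$.}
Uniqueness and $m_{uv}=1$ follow from Lemma \ref{lem:diag}(d). Let $t$ be the edge. In the reflection at $v$, the roots $x+v$ and $y+v$ are adjacent to $-v$ and have edge $-t$ with $u+v$. So $t=-1$, as there is no $4$-cycle. Now $m_{uv}=1$ forces the label to be $-1$.

\step{Step 3. Let $T$ be the set of $k\ne1,j$ with $\tq_{jk}\ne1$ or $a_k\ne0$. Then $V_1\oplus V_j\oplus\bigoplus_{k\in T}V_k$ is in the table.}
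Let $k\in T$ be a point. Theorem \ref{thm:weak}, applied to $V_1\oplus V_k$, gives vertices of degrees $\alpha_k+n\alpha_1$ for $0\le n\le m$. Here $m$ is given by \eqref{eq:string} with $e$ odd, $a=a_1$ and $\lambda=a_k$. Their edges with $v$ are $(-1)^n\tq_{jk}$, so at least one of them is a neighbour of $v$. Replacing each $V_k$, $k\in T$, by the sum of its composition factors, we see from Step 2 that $T$ is empty or consists of one point. If $T$ is empty, Step 1 gives the first row of the table. Let $T=\{k\}$.

If $\tq_{jk}\ne1$, then $u$ has degree $\alpha_k$. So $\tq_{jk}=q_{kk}=-1$. Also $m\le1$, which means $a_1a_k=0$.

If $\tq_{jk}=1$, then $u$ has degree $\alpha_k+\alpha_1$. So $q_{kk}=1$ and $a_k\neq0$. Also $m\le2$, which means $a_1=0$ or $a_k=-a_1$.

It remains to see that $a_1=0\ne a_j$ implies $a_k=-a_j$. One of the choices \eqref{eq:two} gives the block $V_1\ot V_j$, with parameter $a_j$, and a point with parameter $a_k$ and edge $-1$. So Lemma \ref{lem:point} gives $a_j+a_k=0$.

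\step{Step 4. $I=\{1,j\}\cup T$.}
Let $l$ be another index; we show that it is linked to none of these. We know that $\tq_{1l}=\tq_{jl}=1$ and $a_l=0$. If $l$ were linked to $j$, a vertex of degree $\alpha_j+\alpha_l$ would be adjacent to $x$ and $y$. If $l$ were linked to $1$, then $1-c^2=-1\ot N_1$ would have rank at least two, and $v$ would have two neighbours of degree $\alpha_1+\alpha_l$. Both are impossible. So let $T=\{k\}$.

We claim that there is a vertex $w$ of label $1$, adjacent to none of $x,y,v,u$, whose degree lies in $\alpha_k+\N_0\alpha_1+\N_0\alpha_j$. If $a_k\ne0$, take the vertex of degree $\alpha_k$ or $\alpha_k+\alpha_1$ other than $u$. Let $a_k=0$, so that $a_j\ne0$ and $\tq_{jk}=-1$. We use \eqref{eq:phi} with $U=V_j\oplus V_k=\langle x_j,x_k\rangle$ and $Z=V_1$, twisted so that $q_{jk}=1$. Put $\lambda=-(1+a_jN)$. For $z\in V_1$ we have $\ad_cx_k(z)=0$, and $(\ad_cx_j)^2=0$. Applying $\ad_cx_j$, $\ad_cx_k$, $\ad_cx_j$ to $z$ in turn gives
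\[
x_j\ot(1-\lambda)z,\qquad(x_kx_j+x_jx_k)\ot(1-\lambda)z,\qquad x_jx_kx_j\ot(1-\lambda^2)z.
\]
The first two maps have the same rank as for $N=0$, but $1-\lambda^2=-2a_jN\ne0$. So there is a vertex $w$ of degree $\alpha_1+2\alpha_j+\alpha_k$, and it has the stated properties.

Suppose that $\tq_{kl}\ne1$, and let $v'$ be a vertex of degree $\alpha_l$. Then $\beta=v+u+v'$ is a root adjacent to $x$, $y$ and $w$. These four roots lie in a base, and $m_{w\beta}=p-1$. This contradicts Lemma \ref{lem:diag}(d). So $\tq_{kl}=1$.

Finally, suppose that $N_kV_l\ne0$. Passing to a subquotient, we may assume $\dim V_l=2$. If $\tq_{jk}=-1$, a vertex of degree $\alpha_k+\alpha_l$ is a new neighbour of $v$. If $\tq_{jk}=1$, then $V_1\oplus V_k\oplus V_l$ is weak and $1,l$ are not linked. Its module $L_k$ is therefore the tensor product of two nontrivial rank one modules. This gives a vertex of degree $\alpha_k+\alpha_1+\alpha_l$, again a new neighbour of $v$. Both contradict Step 2.

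\step{Step 5. $\dim V_1=2$.}
Otherwise, replace $V_1$ by the direct sum of an indecomposable two-dimensional subquotient and a further composition factor $V_k$. Then $g_k=g_1$, so $\tq_{jk}\ne1$ and $a_k=a_1$. No entry in the second row of the table has $a_k=a_1$. This contradicts Step 3.
\end{proof}

\subsection{Finite dimension}
We obtain the exceptions as reductions modulo $p$ of braidings of type $\mathfrak{osp}(4|4)$.

\begin{prop}\label{prop:suf}
The modules in Table \ref{tab:mild} satisfy $\dim\NA(V)\le2^{12}p^6$.
\end{prop}

\begin{proof}
Those in the first row are braided subspaces of the others. Let $\zeta\in\mathbb C$ have order $p$, and put $r=-\zeta$ and $\pi=\zeta-1$. Take orthogonal vectors $v_1,\dots,v_4$ with $(v_i,v_i)=\sigma_i=\pm1$ and $\sum_i\sigma_i=0$. The vectors
\[
\beta'=v_1-v_2,\quad\beta_j=v_2-v_3,\quad\beta=v_3-v_4,\quad
\beta_k=\begin{cases}v_3+v_4,&\sigma_4=1,\\2v_4,&\sigma_4=-1,\end{cases}
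\]
form a simple system of $\mathfrak{osp}(4|4)$. Give an isotropic root the label $-1$, any other root $\gamma$ the label $r^{(\gamma,\gamma)/2}$, and a pair $\gamma,\gamma'$ the edge $r^{(\gamma,\gamma')}$. A complex braiding with this diagram is of super type $D$, see \cite{H} and \cite[\S5]{AA}. It has eight positive roots of label $-1$, four of label $r^{\pm1}$ and two of label $r^{-2}$. So its Nichols algebra has dimension $2^8(2p)^4p^2=2^{12}p^6$.

The labels of $\beta$ and $\beta'$ are mutually inverse and their edge is $1$. We can therefore realize the diagram on a basis $x,x',x_j,x_k$ in which $x$ and $x'$ have the same degree $g_1$. Namely, $g_1$ acts on $x,x'$ by their labels and fixes $x_j,x_k$. For $l\in\{j,k\}$ we put $g_lx=r^{(\beta_l,\beta)}x$ and $g_lx'=r^{(\beta_l,\beta')}x'$. The action of $g_j,g_k$ on $x_j,x_k$ is by powers of $r$ and signs, chosen according to the diagram.

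The two eigenvalues of each $g_l$ on $\langle x,x'\rangle$ have ratio $\zeta^{a_l}$, where
\[
a_1=\sigma_3+\sigma_4,\qquad a_j=\sigma_2-\sigma_3,\qquad a_k=(\beta_k,\beta).
\]
So the $\Z[\zeta]$-lattice spanned by $x$, $y=x'+x/\pi$, $x_j$, $x_k$ is stable. Its reduction modulo $\pi$ is a module $V_1\oplus V_j\oplus V_k$ with parameters $a_l$. It has $q_{11}=\tq_{1j}=q_{jj}=-1$, $\tq_{1k}=1$ and $\tq_{jk}=q_{kk}=-\sigma_4$. The sign patterns $({-}{-}{+}{+})$, $({-}{+}{-}{+})$, $({+}{-}{-}{+})$ give the second row of the table, up to twisting, and their negatives give the third.

Now $\dim\NA^n$ is the rank of the quantum symmetrizer, and this rank can only drop under reduction.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:weak} and Propositions \ref{prop:nec} and \ref{prop:suf}. The exceptions are realized over finite groups as in \S\ref{sub:real}.

\begin{remark}
Over a field of characteristic $0$, take $\zeta$ to be an indeterminate and specialize it to $1$. The same proof shows that all braidings in Table \ref{tab:mild} have Nichols algebras of finite Gelfand--Kirillov dimension. Two of the four-dimensional ones are $\mathfrak C_2$ of \cite{AAH1} and $\mathfrak E_{\star,\infty}$ of \cite{AAM}.

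Similarly, let $(b_{ik})$ be a symmetrized Cartan matrix of finite type. Give $x_i,x_i'$ the degree $g_i$, and put $g_kx_i=\zeta^{b_{ik}}x_i$ and $g_kx'_i=\zeta^{-b_{ik}}x'_i$. The $x_i$ and the $x_i'$ span two unlinked braidings of finite Cartan type. The lattice spanned by the $x_i$ and the $x_i'+x_i/(\zeta-1)$ specializes to a sum of Jordan blocks with $a_{ik}=2b_{ik}$. Its Nichols algebra thus has Gelfand--Kirillov dimension at most $2|\Delta_+|$.

Linked blocks are not admissible in the sense of \cite{AAH1}, and neither is the entry $(1,-1,-1)$ of the table. So the classification in \cite{AAH1}, as stated in the arXiv version that we consulted, has to be enlarged. Our proofs do not rely on it.
\end{remark}

\section{Larger Loewy length}\label{sec:length}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Part (a) follows from \eqref{eq:pm} and Theorem \ref{thm:block3}.

For (b), write $i=1$ and suppose that $V_1$ has Loewy length at least three. Choose $v\in V_1$ killed by all products of three $N_k$, but not by all products of two. Let $U$ be the submodule generated by $v$. By \eqref{eq:pm} and twisting, we may assume $q_{1k}=q_{k1}=1$ for all $k$.

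The operator $N_1\vert_{V_1}$ has rank at most one. Otherwise, by (a), $V_1$ would contain two Jordan blocks whose matrix has all entries equal, against Theorem \ref{thm:weak} and Lemma \ref{lem:contra}(a). Hence $N_1N_k=0$ on $U$ for all $k$, and $N_kN_lv\ne0$ for some $k,l\ne1$.

For $k\ne1$ choose a common eigenvector $x_k\in V_k$ of $\Gamma$, and put $X_k=(\ad_cU)^2(x_k)$ and $n=N_kv$. By \eqref{eq:phi},
\[
\varphi((\ad_cv)^2x_k)=(nv-vn+n^2)\ot x_k.
\]
The embedding $1+c:\NA^2(U)\to U\ot U$ sends $nv-vn+n^2$ to
\[
\xi_k=(2n+N_1v)\ot n.
\]
Let $\theta_l$ be the unipotent part of the action of $g_1^2g_l$, the degree of $X_l$. It acts on each factor $U$ as $1+N_l+2N_1$. Therefore
\[
(\theta_l-1)^2\xi_k=4\,N_kN_lv\ot N_kN_lv,\qquad(\theta_l-1)^3\xi_k=0,
\]
and $\theta_l\xi_k=\xi_k$ if $N_kN_lv=0$.

If $N_k^2v\ne0$ for some $k$, then $X_k$ contains a block of size $3$. This contradicts Lemma \ref{lem:contract} and Theorem \ref{thm:block3}.

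So $N_k^2v=N_l^2v=0\ne N_kN_lv$ for some $k\ne l$. Then $X_k$ contains a subspace $J_k$ on which $\theta_k$ is trivial and $\theta_l$ is a Jordan matrix of size $3$. Symmetrically, $X_l$ contains a subspace $J_l$. On $J_k\ot J_l$, both $c^2$ and the degree of $X_k\ot X_l$ act as scalar multiples of $\Theta=\theta_l\ot\theta_k$. Since $p>3$, we have $(\Theta-1)^4\ne0$. So $\ad_cX_k(X_l)$, the image of $1-c^2$, contains a block of size at least $4$. But its Nichols algebra is finite-dimensional, by two applications of Lemma \ref{lem:contract}. This again contradicts Theorem \ref{thm:block3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
All labels have odd order. So if $\dim\NA(V)<\infty$, then $V$ is weak of Loewy length two, by \eqref{eq:pm} and Theorem \ref{thm:length}. By Theorems \ref{thm:weak} and \ref{thm:lie}, it remains to decide when $\dim\NA(L)<\infty$.

Suppose that it is finite, and let $N_j\ne0$. Then $L_j$ contains twin vertices $x,y$, so $q_{jj}=1$ or $q_{jj}\in\G'_3$. In the first case they are adjacent to nothing, by Lemma \ref{lem:diag}(e). In the second case, suppose that a third vertex $v$ of $L$ is adjacent to them. By Lemma \ref{lem:diag}(c) the edge is $q_{jj}^{-1}$. The twins $v+x$, $v+y$ then have the same label as $v$ and are adjacent to $x$. So this label lies in $\G_3'$, and $x,y,v$ form a triangle of Cartan type, which is impossible. Hence $\dim L_j=2$ and $\tq_{jk}=1$ for $k\neq j$.

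Conversely, under the stated conditions each $L_j$ with $N_j\ne0$ contributes a factor $p^{\dim L_j}$ or $27$ to $\dim\NA(L)$. The remaining points span a braided subspace of $\bigoplus_{j\in P}V_j$.
\end{proof}

\end{document}
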